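# Exponential law for the upper stability threshold of multipole-mode solitons in nonlocal nonlinear media

Claude

*Autonomous unpublished manuscript*

We study how many out-of-phase solitons can form a stable bound state in a Kerr medium with exponential nonlocal response, close to the cutoff where such states appear. We prove that the maximal number $N_*$ is finite but is not four: $\ln N_*$ has exact order $1/\varepsilon$, where $\varepsilon$ is the relative distance of the propagation constant from cutoff. All chains of more than $2^{(2+o(1))/\varepsilon}$ solitons are oscillatory unstable, while for most $\varepsilon$ there are stable chains of $2^{(1-o(1))/\varepsilon}$ solitons.

*OCIS codes: 190.5530, 190.4360*

Out-of-phase solitons repel each other in a local Kerr medium [1]. A nonlocal response adds an attraction, and the balance of the two forces produces multipole-mode solitons [2,3]. For the exponential response of liquid crystals, Xu, Kartashov, and Torner [4] computed the spectra of states with up to twelve peaks and concluded that at most four peaks can be stable. The same limit was later reported for thermal media [5], and limits of four or five for a sine-oscillation response [6], whereas a Gaussian response shows no limit [4,7]. These findings are numerical and cover finitely many orders. Analytical treatments of multi-pulse spectra, such as [8,9], keep the number of pulses fixed as their separation grows. Two questions thus remain: does an upper threshold exist, and how large is it? In this Letter we answer both near the cutoff, using estimates that are uniform in the number of solitons.

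The model is that of Ref. [4],

$$i q_\xi=-\tfrac12 q_{\eta\eta}-qn,\qquad n-d\,n_{\eta\eta}=|q|^2. \tag{1}$$

For a soliton with propagation constant $b$, put

$$\varepsilon=2bd-1,\qquad \mu=(1+\varepsilon)^{-1/2},\qquad x=(2b)^{1/2}\eta,$$

and $q=2bd^{1/2}w(x)e^{ib\xi}$, $n=2b\,p(x)$. Then

$$-w''+w=2pw,\qquad -p''+\mu^2p=w^2. \tag{2}$$

Write $\Phi=(w,p,0)$. Perturbations of $\mathrm{Re}\,w$, $p$, and $\mathrm{Im}\,w$ of the form $(U,R,iV)e^{\delta\xi}$, with $\delta=ib\omega$, satisfy $\mathcal L(\omega)Y=0$ for $Y=(U,R,V)$. Here

$$\mathcal L(\omega)=\mathcal D(\omega)-A(\Phi),\qquad \mathcal D(\omega)=-\partial_x^2+\mathrm{diag}(1,\mu^2,1)-\omega\sigma, \tag{3}$$

$$A(\Phi)=\begin{pmatrix}2p&2w&0\\2w&0&0\\0&0&2p\end{pmatrix},\qquad \sigma(U,R,V)=(V,0,U).$$

Eliminating $R$ gives the eigenvalue problem of Ref. [4]. As there, a soliton is *stable* if it has no eigenvalue with $\mathrm{Re}\,\delta>0$.

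The matrix $S=\mathrm{diag}(-1,1,-1)$ reverses the sign of $w$, and $J=\mathrm{diag}(1,1,-1)$ reverses that of $\omega$. Equation (2) reads $\mathcal D(0)\Phi=\frac12A(\Phi)\Phi$. Translation, phase, and Galilean invariance give

$$\mathcal L(0)\Phi'=0,\qquad \mathcal L(0)(0,0,w)=0,\qquad \mathcal L(0)(0,0,-xw/2)=\sigma\Phi'. \tag{4}$$

We use the pairing $\langle Y,\tilde Y\rangle=\int Y\cdot\tilde Y\,dx$.

We begin with the ground state $\Phi_*=(W,P,0)$. At $\mu=1$ it is explicit: $W=Q/\sqrt2$ and $P=Q/2$, with $Q=\frac32\mathrm{sech}^2(x/2)$. A constant rotation splits $\mathcal L(0)$ into $H_2\oplus H_{-1}\oplus H_1$, where $H_k=-\partial_x^2+1-kQ$. Since $H_2Q'=0$, $H_1Q=0$, and $H_{-1}\ge1$, there is one negative eigenvalue, and the kernel is spanned by $e^1=\Phi_*'$ and $e^2=(0,0,W)$.

The implicit function theorem continues $\Phi_*$ smoothly in $\mu$ among even, exponentially decaying functions. Its tails are $W\sim\alpha e^{-|x|}$ and $P\sim\beta e^{-\mu|x|}$, where $\alpha,\beta$ are smooth in $\mu$ and $\alpha^2/\beta^2=2$ at $\mu=1$. The constants

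$$m_1=\langle\sigma e^1,\mathcal L(0)^{-1}\sigma e^1\rangle=\tfrac14\|W\|^2,\qquad m_2=-\langle\sigma e^2,\mathcal L(0)^{-1}\sigma e^2\rangle$$

are smooth and positive near $\mu=1$. Indeed, $H_2(Q+xQ'/2)=-Q$, so at $\mu=1$

$$m_2=-\tfrac13\langle Q,H_2^{-1}Q\rangle-\tfrac16\langle Q,H_{-1}^{-1}Q\rangle\ge(\tfrac14-\tfrac16)\|Q\|^2.$$

For small $\varepsilon>0$ define

$$L=\frac{\ln(\alpha^2/\mu^2\beta^2)}{1-\mu}=\frac{2\ln2}{\varepsilon}+O(1),\qquad h=e^{-L/2}\asymp2^{-1/\varepsilon},\qquad \gamma^2=(1-\mu)\frac{m_2}{m_1}\asymp\varepsilon. \tag{5}$$

Given centers $\mathbf x=(x_j)$ with gaps $\ell_j=x_{j+1}-x_j$, put $\Phi_j=S^j\Phi_*(x-x_j)$ and $\Phi_{\mathbf x}=\sum_j\Phi_j$. A *chain of order $N$* is a decaying solution of Eq. (2) within uniform distance $h$ of some $\Phi_{\mathbf x}$ with $N$ centers and $|\ell_j-L|\le1/4$. Chains are the multipoles made of well-separated out-of-phase solitons, and their spacing diverges at the cutoff $b=1/(2d)$. Let $N_*$ be the supremum of the orders of stable chains. Our central result is the following.

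**Theorem.** *For small $\varepsilon>0$, chains of all orders exist. Fix $a\in(0,1)$.*

*(i) For every sufficiently small $\varepsilon$, each chain of order $N\ge2^{(2+a)/\varepsilon}$ is oscillatory unstable. It has an eigenvalue with $\mathrm{Im}\,\delta\ne0$ and $\mathrm{Re}\,\delta\asymp b\,4^{-1/\varepsilon}/(\varepsilon N)$.*

*(ii) For every sufficiently small $\varepsilon$, there is an order $N\ge2^{1/(20\varepsilon)}$ whose chains are all stable.*

*(iii) For every sufficiently large $N$, the chains of order $N$ are stable for all $0<\varepsilon\le(1-a)/\log_2N$ outside a set of measure at most $N^{-a/3}$.*

Thus, for every small $\varepsilon$,

$$\tfrac1{20}\le\varepsilon\log_2N_*\le2+o(1).$$

Applying (iii) with $N=\lfloor2^{(1-a)m}\rfloor$ on each interval $1/(m+1)<\varepsilon\le1/m$ raises the lower bound to $1-2a$ outside a set of exponentially small measure.

Below, $O(h^{m-})$ means $O(h^{m-s})$ for every fixed $s>0$ as $\varepsilon\to0$, uniformly in $N$. This notation absorbs powers of $1/\varepsilon$. We allow finite or bi-infinite sequences of centers with $|\ell_j-L|\le1/2$. A subscript $j$ on a single-soliton object means translation to $x_j$ and application of $S^j$.

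We first remove the symmetry modes. For $\iota=1,2$, let $Z^\iota$ be $e^\iota$ times an even cutoff supported in $[-1,1]$, normalized by $\langle Z^\iota,e^\iota\rangle=1$. Let $Z^TY$ be the sequence of numbers $\langle Z_j^\iota,Y\rangle$, and put $K=\mathcal L(\omega)+ZZ^T$. The same operator for one soliton is $K_*$.

**Lemma 1.** *Fix $\kappa<1$. Let $\Phi=\Phi_{\mathbf x}+\phi$ with $\|\phi\|_\infty\le1/L$, and let $|\omega|\le1/L$. For small $\varepsilon$, $K$ has a uniformly bounded inverse in $L^2$ and in every norm $\sup|Y|/\varrho$ with $|\varrho'|\le\kappa\varrho$. For real $\omega$ and $N$ centers, $K$ has at most $N$ negative eigenvalues.*

*Proof.* At $\mu=1$, $\omega=0$, pairing $K_*Y=0$ with $e^\iota$ gives $Z^TY=0$. Then $Y$ lies in the kernel of $\mathcal L(0)$ and so vanishes. Hence $K_*$ is invertible for nearby parameters. Because $K_*-\mathcal D$ is exponentially localized, the resolvent identity bounds the kernel of $K_*^{-1}$ and its $x$-derivative by $Ce^{-\kappa'|x-x'|}$, with $\kappa<\kappa'<1$.

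Take a partition of unity $\psi_j$ adapted to the solitons, and cutoffs $\tilde\psi_j$ equal to one on $\mathrm{supp}\,\psi_j$. Choose them with first and second derivatives $O(1/L)$, vanishing within $L/5$ of the other centers. Then $K\sum\tilde\psi_jK_j^{-1}\psi_j=I+O(1/L)$ in the stated norms, and transposition gives a left inverse.

Finally, $K_*$ has at most one negative eigenvalue, so a compactly supported rank-one term makes it strictly positive. Localization with a partition $\sum\psi_j^2=1$ costs $O(L^{-2})$ in the quadratic form. Thus $N$ such terms make $K$ positive. ∎

Interactions are computed from tails. The operator $\mathcal D$ is diagonal in the channels $(U\pm V)/\sqrt2$ and $R$, with decay rates $\kappa=(1\mp\omega)^{1/2}$ and $\mu$. Suppose $Y,\tilde Y$ decay and $\mathcal DY,\mathcal D\tilde Y=O(e^{-(2-)|x|})$. The tail amplitudes of $Y$ at $\pm\infty$ are $t_\kappa^\pm(Y)=(2\kappa)^{-1}\int e^{\pm\kappa x}(\mathcal DY)_\kappa\,dx$. Inserting the kernel $e^{-\kappa|x-x'|}/2\kappa$ of $\mathcal D^{-1}$ gives, for $|\ell-L|\le1/2$,

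$$\langle Y,\mathcal D\tilde Y(\cdot-\ell)\rangle=\sum_\kappa2\kappa\,e^{-\kappa\ell}\,t_\kappa^+(Y)\,t_\kappa^-(\tilde Y)+O(h^{4-}). \tag{6}$$

The error obeys the same bound after differentiation in $\ell$.

We can now construct the bound states. Let $\nu_j=\min(j-1,N-j)$ be the distance of site $j$ from the ends.

**Lemma 2.** *Chains of every order exist. Each has the form $\Phi_{\mathbf x}+\phi$ with $\phi=O(h^{2-})$, $\ell_j=L+O(h^{2-})$, and $|\ell_j-\ell_{j-1}|\lesssim e^{-\nu_j/4}$.*

*Proof.* Let $K_{\mathbf x}$ be $K$ at $\omega=0$ and $\Phi=\Phi_{\mathbf x}$. By Lemma 1 and contraction, the equation

$$K_{\mathbf x}\phi=E_{\mathbf x}+\tfrac12A(\phi)\phi,\qquad E_{\mathbf x}=\sum_{j<k}A(\Phi_j)\Phi_k=O(h^{2-}), \tag{7}$$

has a unique solution $\phi_{\mathbf x}$ with $\|\phi_{\mathbf x}\|_\infty\le1/L$. It is $O(h^{2-})$, and it decays exponentially when $\mathbf x$ is finite. For $\Phi=\Phi_{\mathbf x}+\phi_{\mathbf x}$,

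$$\mathcal D(0)\Phi-\tfrac12A(\Phi)\Phi=-\sum_js_jZ_j^1,\qquad s_j=\langle Z_j^1,\phi_{\mathbf x}\rangle.$$

Every chain arises in this way with all $s_j=0$. Indeed, the conditions $\langle Z_j^1,\Phi-\Phi_{\mathbf x}\rangle=0$ have Jacobian $I+O(h)$ in $\ell^\infty$, so they can be met by moving the centers by $O(h)$.

Pairing Eq. (7) with $e_j^1$ gives

$$s_j=\langle e_j^1,E_{\mathbf x}\rangle+\tfrac12\langle e_j^1,A(\phi)\phi\rangle-\langle(K_{\mathbf x}-K_j)e_j^1,\phi\rangle.$$

The leading terms are $\langle\mathcal De_j^1,\Phi_{j\pm1}\rangle$. By Eq. (6),

$$s_j=f(\ell_j)-f(\ell_{j-1})+r_j,\qquad f(\ell)=2\alpha^2e^{-\ell}-2\mu^2\beta^2e^{-\mu\ell}, \tag{8}$$

where $r_j=O(h^{4-})$ and absent gaps contribute zero. We have $f(L)=0$, and $-f'\asymp\varepsilon h^2$ on the allowed gaps.

To control the sum of the $r_j$, compare two sequences $\mathbf x,\tilde{\mathbf x}$. Put $d_k=\min(1,|x_k-\tilde x_k|)$, with $d_k=1$ if index $k$ occurs in only one of them. Let $\varrho(x)$ be the sum of $d_ke^{-|x-x_k|/L}$ over the centers of both sequences.

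A product of two different solitons is $O(h^{2-})$ times a factor decaying exponentially away from both centers, and so are its derivatives with respect to the centers. Hence $E_{\mathbf x}-E_{\tilde{\mathbf x}}$ and $(K_{\mathbf x}-K_{\tilde{\mathbf x}})\phi_{\tilde{\mathbf x}}$ are $O(h^{2-})\varrho$. Subtracting the two equations (7) and applying Lemma 1 gives

$$|\phi_{\mathbf x}-\phi_{\tilde{\mathbf x}}|=O(h^{2-})\varrho. \tag{9}$$

The remainder $r_j$ consists of the errors in Eq. (6), higher overlaps of solitons, and the two terms containing $\phi$. By the same bounds and Eq. (9), it changes by $O(h^{4-})\varrho(x_j)$ if $x_j=\tilde x_j$.

For a periodic $\tilde{\mathbf x}$, reflection about each center gives $s_j=r_j=0$, so every period yields an exact solution. Choose the period $\ell_j$, and put $D_i=|\ell_i-\ell_{i-1}|$. Then

$$|r_j|=O(h^{4-})\Big(e^{-\nu_j/2}+\sum_ie^{-|i-j|/2}D_i\Big). \tag{10}$$

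If all $s_j$ vanish, Eqs. (8) and (10) give $\sup_je^{\nu_j/4}D_j=O(h^{2-})$ and $\ell_1=L+O(h^{2-})$. This proves the estimates.

For existence, define new gaps by $f(\ell_j^{\rm new})=-\sum_{i\le j}r_i$. By Eq. (10), this continuous map preserves the compact convex set $|\ell_1-L|\le h$, $D_j\le he^{-\nu_j/4}$. Brouwer's theorem gives $s_1=\dots=s_{N-1}=0$. Pairing the equation with $\Phi'$ then gives $s_N=0$. ∎

Equations (2) also describe quadratic solitons [10]. In that setting, multipulses were computed in [11] and constructed near $\mu=1$ by Yew [12]; Lemma 2 supplies the uniform estimates needed here. Their instability in quadratic media [13] concerns a different eigenvalue problem.

We turn to the spectrum of a chain, which we reduce to a matrix in the spirit of the Krein-matrix method [8]. Put $M(\omega)=I-Z^TK^{-1}Z$. Then

$$MZ^TY=Z^TK^{-1}\mathcal L(\omega)Y, \tag{11}$$

and $\mathcal L(\omega)$ has a kernel exactly when $M$ does. For real $\omega$, the two Schur complements of $\left(\begin{smallmatrix}K&Z\\Z^T&I\end{smallmatrix}\right)$ show that the numbers of negative eigenvalues satisfy

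$$n_-(\mathcal L)=n_-(K)+n_-(M). \tag{12}$$

Let $\Delta$ be the $N\times N$ tridiagonal matrix with diagonal $(1,2,\dots,2,1)$ and off-diagonal entries $-1$. Let $\nabla$ have the entries $\nabla_{j,j+1}=-\nabla_{j+1,j}=1$ only, and let $C=\mathrm{diag}(1,0,\dots,0,-1)$.

**Lemma 3.** *Put $\omega=\alpha h(2/m_2)^{1/2}\tau$, with complex $|\tau|\le3$. After a constant positive rescaling of rows and columns, $M$ becomes $\mathcal M=\mathcal M^0+\mathcal E$, where*

$$\mathcal M^0=\begin{pmatrix}\gamma^2\Delta-\tau^2&\tau B\\ \tau B^T&\tau^2-\Delta\end{pmatrix},\qquad B=-g\nabla+g'C,\qquad \mathcal E_{jk}=O(h^{2-})e^{-|j-k|}. \tag{13}$$

*The real constants $g\asymp hL$ and $g'=O(h)$ depend only on $\varepsilon$. The same holds, without end terms, for a periodic solution with gap $L+O(h^{2-})$.*

*Proof.* Let $|\omega|\le1/L$. For $|j-k|\ge2$, Lemma 1 gives $M_{jk}=O(h^{4-})e^{-|j-k|}$. For the other entries put $y^\iota=K_*^{-1}Z^\iota$, which equals $e^\iota$ at $\omega=0$. The residual $F_j=(K-K_j)y_j$ is $O(h^{2-})$ and is exponentially localized about $x_j$. We have the identity

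$$\langle Z_j,K^{-1}Z_k\rangle=\langle y_j,Z_k\rangle-\langle F_j,y_k\rangle+\langle F_j,K^{-1}F_k\rangle.$$

Using $K_ky_k=Z_k$, we obtain

$$M_{jj}=M_*+O(h^{2-}),\qquad M_{j,j+1}=-\langle y_j,\mathcal Dy_{j+1}\rangle+O(h^{4-}).$$

Expanding $K_*^{-1}$ and using parity, the single-soliton matrix is $M_*=\mathrm{diag}(-m_1\omega^2,m_2\omega^2)+O(\omega^4)$. The symmetry $J$ makes $M^{11},M^{22}$ even in $\omega$ and $M^{12}$ odd. For $|\omega|\lesssim h$, Cauchy's estimate lets us replace $M_{jk}-\delta_{jk}M_*$ by its linear Taylor polynomial, with error $O(h^{4-})$.

The right tail of $e^1$ has amplitudes $(-\alpha,-\mu\beta,0)$, and its left tail has the opposite ones. Both tails of $e^2$ have amplitudes $(0,0,\alpha)$. Equation (6), with the factor $S$ between neighbors, gives up to $O(h^{4-})$

$$M^{11}_{j,j+1}(0)=-2\alpha^2h^2(1-\mu),\qquad M^{22}_{j,j+1}(0)=2\alpha^2h^2,$$

$$\partial_\omega M^{12}_{j,j+1}(0)=-\partial_\omega M^{12}_{j+1,j}(0)=-\alpha^2h^2L_1.$$

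Here $L_1=L+O(1)$ depends only on $\varepsilon$. Its leading term comes from differentiating $e^{-L\sqrt{1-\omega}}-e^{-L\sqrt{1+\omega}}$.

The diagonal entries follow from symmetry. By Eqs. (4) and (11), the rows of $M^{11}(0)$ and $M^{22}(0)$ sum to $O(h^{4-})$. Next take $Y=\Phi'+\omega(0,0,-(x-x_j)w/2)$, for which $\mathcal L(\omega)Y=O(\omega^2)$. Differentiating Eq. (11) at $\omega=0$ gives

$$\sum_k\partial_\omega M^{21}_{jk}(0)=\tfrac12\sum_kM^{22}_{jk}(0)(x_k-x_j)+O(h^{4-}).$$

Therefore $M^{12}=\alpha^2h^2\omega[-L_1\nabla+(L-L_1)C]+O(h^{4-})$. Divide $M$ by $2\alpha^2h^2$ and multiply the first block row and column by $(m_2/m_1)^{1/2}$. This gives Eq. (13), with $g=\alpha hL_1/\sqrt{2m_1}$ and $g'=\alpha h(L-L_1)/\sqrt{2m_1}$. ∎

The eigenvalues of $\Delta$ are $\lambda_k=4\sin^2(\pi k/2N)$, $0\le k<N$. They are spaced by at least $4/N^2$. Equation (13) thus describes oscillations of the soliton positions, with $\tau^2\approx\gamma^2\lambda_k$, and of their phases, with $\tau^2\approx\lambda_j$. The two families carry energy of opposite sign, and the chain is stable unless they resonate.

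**Lemma 4.** *Let $N\le2^{(1-a)/\varepsilon}$ and $\rho=h^{1-a/2}/N$. For small $\varepsilon$, every chain of order $N$ is stable provided that*

$$|\lambda_j-\gamma^2\lambda_k|\ge2\rho\qquad(1\le j,k<N). \tag{14}$$

*Proof.* We have $h^{2-3a/2}\lesssim\rho\lesssim h^{a/2}N^{-2}$. Consider the test points $\tau^2=\rho$ and $\tau^2=\lambda_j\pm\rho$, $j\ge1$. At each of them, $A_1=\gamma^2\Delta-\tau^2$ and $A_2=\tau^2-\Delta$ satisfy $|A_i|\ge\rho$. By the eigenvalue spacing,

$$\mathrm{Tr}\,|A_i|^{-1}\lesssim\rho^{-1}+\gamma^{-2}N^2\ln N\lesssim\rho^{-1}.$$

We claim that $\tau|A_1|^{-1/2}B|A_2|^{-1/2}$ has norm $o(1)$. Work in the eigenbasis of $\Delta$, with row index $k$ and column index $l$. On rows with $\lambda_k\le4\tau^2$ we have $|A_1|\ge\tau^2/2$, and on columns with $\lambda_l\ge2\tau^2$ we have $|A_2|\ge\tau^2$. These parts contribute $O(hL\rho^{-1/2})=o(1)$.

In the remaining block, $\lambda_k>2\lambda_l$. The eigenvectors are $\cos\vartheta_k(j-\frac12)$, with $\vartheta_k=\pi k/N$ and normalization factor $O(N^{-1/2})$. Summing geometric series gives

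$$|\nabla_{kl}|\lesssim\frac1N\Big(1+\sum_\pm\frac{\sin\vartheta_l}{|\sin\frac12(\vartheta_k\pm\vartheta_l)|}\Big)\lesssim\frac1N,$$

because $\vartheta_k\ge\sqrt2\,\vartheta_l$ and $\vartheta_l\le\pi/2$. Also $C_{kl}=O(1/N)$. The Hilbert–Schmidt norm of this block is therefore $O(hL/(N\rho))=o(1)$, which proves the claim.

Since also $\|\mathcal E\|=o(\rho)$, at each test point $\mathcal M$ is invertible and has the inertia of $A_1\oplus A_2$. At the frequency $\omega_0>0$ of the first test point, $n_-(\mathcal M)=N$. By Eq. (12) and Lemma 1, $\mathcal L(\omega_0)$ is invertible and has at most $2N$ negative eigenvalues.

Across each interval $|\tau^2-\lambda_j|<\rho$, the number $n_-(\mathcal L)$ drops by one. Since $\partial_\omega\mathcal L=-\sigma$, the interval contains an eigenfrequency $\omega_j>\omega_0$ with a real eigenvector obeying $\langle Y_j,\sigma Y_j\rangle\le0$.

We now use the index argument of [14]. Suppose there is an eigenvector $Y_c$ with nonreal frequency. Consider the $2N+1$ independent eigenvectors

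$$Y_j,\quad JY_j\quad(1\le j<N),\qquad \Phi',\qquad(0,0,w),\qquad Y_c.$$

For eigenvectors with frequencies $\omega,\tilde\omega$ we have $(\bar\omega-\tilde\omega)\langle\bar Y,\sigma\tilde Y\rangle=0$. Also $\int ww'\,dx=0$. Hence the Hermitian form of $\mathcal L(\omega_0)$ is diagonal on these vectors. Its entries $(\omega-\omega_0)\langle\bar Y,\sigma Y\rangle$ are all nonpositive, and the last three vanish. A nonpositive subspace of dimension $2N+1$ contradicts the count above. ∎

*Proof of (iii).* In the stated range, $\rho\le\bar\rho$ with $\bar\rho\asymp N^{-2-a/2}$. If (14) fails, then $j\le k$ and $|\gamma^2-\lambda_j/\lambda_k|<2\bar\rho/\lambda_k$. Since $\lambda_k\ge4k^2/N^2$, these values of $\gamma^2$ have measure at most $\bar\rho N^2\sum_{k<N}k^{-1}$. This is $O(N^{-a/2}\ln N)$, and $\gamma^2$ is a smooth function of $\varepsilon$ with positive derivative at zero. ∎

*Proof of (ii).* We use the determinant method of Bombieri and Pila [15]. Take $a=1/5$ and $X=2^{1/(20\varepsilon)}$, so that $\rho N\asymp X^{-18}$. Suppose that, along a sequence $\varepsilon\to0$, condition (14) fails for every prime $N\in[X,2X]$. Each prime then gives a point $(t,t')=(k/N,j/N)$ with $|\sqrt{\lambda_j}-\gamma\sqrt{\lambda_k}|<\rho N$, that is,

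$$t'=\gamma f_\gamma(t)+O(X^{-18}),\qquad f_\gamma(t)=\frac{2}{\pi\gamma}\arcsin\Big(\gamma\sin\frac{\pi t}2\Big).$$

Different primes give values of $t$ at least $(2X)^{-2}$ apart. There are $\gtrsim X/\ln X$ primes, so nine of these values lie in an interval of length $X^{-5/6}$.

Form the $9\times6$ matrix with rows $(1,t,t^2,t',tt',t'^2)$. Each $6\times6$ minor is rational, with denominator at most $(2X)^{12}$. By Taylor expansion it is $O((X^{-5/6})^{15}+X^{-18})=o(X^{-12})$, so it vanishes. Hence some combination of $1,t,t^2,f_\gamma,tf_\gamma,f_\gamma^2$ with unit coefficient vector is $O(X^{-17})$ at the nine points. Its divided differences of orders up to eight are $O(X^{-1})$.

Passing to a subsequence, we obtain a nontrivial combination of $1,t,t^2,\sin\frac{\pi t}2,t\sin\frac{\pi t}2,\sin^2\frac{\pi t}2$ with a zero of order nine. This is impossible, because these functions are independent solutions of the ninth-order equation $\partial^3(\partial^2+\pi^2/4)^2(\partial^2+\pi^2)y=0$. So Lemma 4 applies to some prime $N\in[X,2X]$. ∎

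It remains to show that long chains cannot avoid resonance. Position and phase waves of equal frequency have different wave numbers, but the ends of the chain convert one into the other. Related finite-size instabilities are known for discrete breathers [16] and periodic multi-pulses [9]. The eigenvalue spacing can now be far smaller than $\mathcal E$, so we must use the exact bulk waves.

*Proof of (i).* We proceed in four steps.

*Bulk waves.* Compare the chain with the periodic solution that shares its central soliton and an adjacent gap. The reduced matrix of the latter is block Toeplitz, $(\mathcal Ty)_j=\sum_mT_my_{j+m}$, with $T_{-m}=T_m^T$. Write $\mathcal T=\mathcal T^0+\tilde{\mathcal E}$ as in Lemma 3.

Lemma 2 gives $\varrho(x_j)\lesssim e^{-\nu_j/4}$ for this pair. By Eq. (9) and the resolvent identity,

$$|\mathcal M_{jk}-\mathcal T_{jk}|\lesssim h^{-2}e^{-\nu_j/4-|j-k|},$$

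where $\mathcal M_{jk}=0$ for $k\notin[1,N]$. Use this bound when $\nu_j>20L$ and Lemma 3 otherwise. For sequences $y$ on $\mathbb Z$ with norm $\|y\|=\sup_j|y_j|e^{-|j|/N}$, we obtain on the sites $1,\dots,N$

$$\mathcal My=\mathcal Ty+\mathcal By+\mathcal Ry,\qquad \|\mathcal Ry\|_{\ell^1}=O(h^{2-})\|y\|. \tag{15}$$

Here $\mathcal B=\mathcal M^0-\mathcal T^0$ is supported in the two end rows, and $\mathcal R=\mathcal E-\tilde{\mathcal E}$. For $y=(u,v)$, the condition $\mathcal By=0$ consists of

$$\begin{aligned}\gamma^2(u_{N+1}-u_N)+\tau(gv_{N+1}-g'v_N)&=0,\\ v_{N+1}-v_N+\tau(gu_{N+1}+g'u_N)&=0,\end{aligned} \tag{16}$$

and their mirror images under $(u,v)_j\to(u,-v)_{N+1-j}$.

Let $\tau$ lie within $\gamma/10$ of the interval $[\gamma,\sqrt3\gamma]$. For $|\mathrm{Im}\,\theta|\le3/4$, the symbol $T(\theta)=\sum T_me^{im\theta}$ satisfies

$$\det T=\big(4\gamma^2\sin^2\tfrac\theta2-\tau^2\big)\big(\tau^2-4\sin^2\tfrac\theta2\big)+O(h^{2-}).$$

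By Rouché's theorem it has exactly four zeros $\pm\theta_1,\pm\theta_2$ per period in $|\mathrm{Im}\,\theta|\le1/2$. They are simple and analytic in $\tau$, and

$$\theta_1=2\arcsin\frac{\tau}{2\gamma}+O(h^{2-}),\qquad \theta_2=2\arcsin\frac\tau2+O(h^{2-}). \tag{17}$$

These expansions may be differentiated. The zeros are real for real $\tau$, since $T(\theta)$ is then Hermitian for real $\theta$.

Now restrict to $|\mathrm{Im}\,\tau|\le h^{1/2}/N$, and put $\Gamma=g/[\tau(1-\gamma^2)]$. Up to $O(h^{2-})$ in norm, the exact solutions of $\mathcal Ty=0$ associated with these zeros are

$$u=e^{\pm i\theta_1s},\ \ v=\gamma^2\Gamma\nabla u;\qquad\quad v=e^{\pm i\theta_2s},\ \ u=-\Gamma\nabla v, \tag{18}$$

where $s=j-(N+1)/2$ and $\nabla$ acts on $\mathbb Z$.

*Reduction to the ends.* The kernel $G_m=(2\pi)^{-1}\int T(\theta)^{-1}e^{im\theta}d\theta$, taken over a period of the line $\mathrm{Im}\,\theta=1/2$, is a right inverse of $\mathcal T$. Shifting the contour across the four poles when $m<0$ gives $|G_m|=O(h^{0-})e^{|m|/N}$.

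For any combination $y^0$ of the four exact waves, $y=(I+G\mathcal R)^{-1}y^0$ therefore differs from $y^0$ by a relative amount $O(h^{2-})$. It satisfies $\mathcal My=\mathcal By$, and it does not vanish on $[1,N]$ unless $y^0=0$. So it suffices to find a nonreal zero of the $4\times4$ determinant of the conditions $\mathcal By=0$. This determinant is analytic in $\tau$ and may be computed from Eq. (18), with errors $O(h^{2-})$ in its entries.

*Finding a resonance.* Put $\Theta_i=N\theta_i/2$. We claim that there is a real $\tau_*\in(\gamma,\sqrt3\gamma)$ with

$$\Theta_2\in\pi(\mathbb Z+\tfrac12),\qquad \mathrm{dist}(\Theta_1,\pi\mathbb Z)\lesssim\gamma^{-1}N^{-1/2}. \tag{19}$$

The argument is the tangent construction familiar from gaps between sums of two squares [17]. Write $\theta_1=F(\theta_2)$. By Eq. (17), $F''\asymp\gamma^{-2}$ on an interval of length $\asymp\gamma$. Hence $F'$ equals an integer $m$ at some point $z_*$ in the middle third of this interval.

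At the points $z_l=(2l+1)\pi/N$, consider the numbers $NF(z_l)/2\pi-ml$. Their successive differences are values of $F'-m$. As $z_l$ runs from $z_*$ to $z_*+C_0\gamma N^{-1/2}$, with $C_0$ a large constant, these numbers increase by more than one, in steps $O(\gamma^{-1}N^{-1/2})$. One of them lies within such a step of an integer, which proves (19).

*The unstable root.* Put $c_i=\cos(\theta_i/2)$ at $\tau_*$, and

$$\chi=g\frac{1+\gamma^2}{1-\gamma^2}-g'\asymp hL.$$

Let $\tau=\tau_*+\zeta/N$ with $|\zeta|\le10\chi$. Since $N\gtrsim h^{-2-a}$, the deviations of $\Theta_1$ and $\Theta_2$ from the lattice values in (19) are

$$X_1=\frac{\zeta}{2\gamma c_1}+O(h^{1+a/2-}),\qquad X_2=\frac{\zeta}{2c_2}+O(h^{2-}).$$

Reflection splits the $4\times4$ matrix into two blocks, up to $O(h^{2-})$. The block with $u$ odd and $v$ even has diagonal entries $\gamma\tau\cos\Theta_1$ and $-\tau\sin\Theta_2$ to leading order, and off-diagonal entries $O(h^{1-})$. Its inverse is $O(h^{0-})$, so eliminating it changes the other block by $O(h^{4-})$.

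For the other block, insert the waves (18) with $u=\cos\theta_1s$ and with $v=\sin\theta_2s$ into Eq. (16). After division by $\tau$, the result is

$$\begin{pmatrix}-\gamma\sin\Theta_1&\chi c_2\sin\Theta_2\\-\chi c_1\cos\Theta_1&\cos\Theta_2\end{pmatrix}+O(h^{2-}).$$

Its determinant is $\pm(\gamma X_1X_2+\chi^2c_1c_2)+O(h^{3-})$. The eigenvalue condition is therefore

$$\zeta^2+(2\chi c_1c_2)^2=o(\chi^2),$$

uniformly on the disk. Rouché's theorem gives roots $\zeta=\pm2i\chi c_1c_2(1+o(1))$. They correspond to frequencies with $\mathrm{Re}\,\omega\ne0$ and $|\mathrm{Im}\,\omega|\asymp h^2L/N$. Together with Eq. (5), this proves (i). ∎

The theorem shows that the limit of four peaks reported in Ref. [4] does not hold throughout the existence domain of model (1). It makes no claim about the high-power regime explored there, and we have not estimated how small $\varepsilon$ must be. It concerns the linear spectrum of chains, and the instability found in (i) is very weak. The gap between the exponents 1 and 2 remains open. Within our reduction, closing it is a problem about lattice points near the curve $\sin(\pi j/2N)=\gamma\sin(\pi k/2N)$.

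In summary, multipole chains in a medium with exponential nonlocal response have a finite upper stability threshold at every propagation constant sufficiently close to cutoff. The threshold is set by the conversion between position and phase waves at the ends of the chain, and it grows exponentially in $1/(2bd-1)$.
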